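\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[height=22cm, width=15.7cm, hmarginratio={1:1}]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\bt}{{\bf t}}
\newcommand{\bs}{{\bf s}}
\newcommand{\e}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\Hur}{\operatorname{Hur}}

\begin{document}
\title[Masur--Veech volumes and the Pl\"ucker relation]
{Masur--Veech volumes of quadratic differentials and the Pl\"ucker relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

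\begin{abstract}
We give a short proof of the two equations found by Yang, Zagier and Zhang for the
generating series of the Masur--Veech volumes ${\rm Vol}\,\Q_{g,n}$.
The ELSV formula turns the partition function of linear Hodge integrals into a finite
determinant, and the two equations are consecutive Taylor coefficients of the
three-term Pl\"ucker relation for this determinant.
No theorem on integrable hierarchies is used.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Statement of the results}\label{section1}

Let $\Q_{g,n}$ be the moduli space of meromorphic quadratic differentials on smooth
genus~$g$ curves with at most simple poles at $n$ marked points, and let
${\rm Vol}\,\Q_{g,n}$ be its Masur--Veech (MV) volume. On the moduli space $\Mbar_{g,k}$
of stable curves we have the cotangent line classes $\psi_1,\dots,\psi_k$ and the Chern
classes $\lambda_0=1,\lambda_1,\dots,\lambda_g$ of the Hodge bundle. For $2g-2+n>0$ put
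\begin{equation}\label{agn}
a_{g,n} := \sum_{j=0}^g \frac1{(3g-3+n-j)!}\int_{\Mbar_{g,3g-3+2n-j}}
\lambda_j\, \psi_{n+1}^2 \cdots \psi_{3g-3+2n-j}^2\,,
\end{equation}
and put $a_{g,n}:=0$ otherwise. By a theorem of Chen, M\"oller and Sauvaget~\cite{CMS},
these numbers are the volumes up to elementary factors:
\[
{\rm Vol}\,\Q_{g,n} = 2^{2g+1}\,\frac{\pi^{6g-6+2n}\,(4g-4+n)!}{(6g-7+2n)!}\;a_{g,n}\,.
\]
Their generating series is the MV free energy
\[
\cH(x,\e) := \sum_{g,n\geq0} \e^{2g-2}\,\frac{x^n}{n!}\,a_{g,n}\,.
\]
Our purpose is to give a simple proof of the main theorem of~\cite{YZZ}.

\begin{theorem}[Yang--Zagier--Zhang]\label{main}
Put $\cH_\pm:=\cH\bigl(x\pm\frac{i\e}2,\e\bigr)$. Then
\begin{align}
&\bigl[\p_x(\cH_+-\cH_-)\bigr]^2+\p_x^2(\cH_++\cH_-)=\frac{2x}{\e^2}\,,\label{first}\\
&\Bigl(\e\p_\e+\frac12x\p_x-\frac{\e^2}{24}\p_x^3\Bigr)(\cH_+-\cH_-)
+\frac{\e^2}{12}\bigl[\p_x(\cH_+-\cH_-)\bigr]^3=0\,.\label{second}
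\end{align}
\end{theorem}

Both equations will come from one identity for the linear Hodge free energy
\begin{equation}\label{defF}
\F(\bt;\e):=\sum_{\substack{g\ge0,\ n\ge1\\ 2g-2+n>0}}\frac{\e^{2g-2}}{n!}
\int_{\Mbar_{g,n}}(1+\lambda_1+\dots+\lambda_g)
\prod_{k=1}^n\Bigl(\,\sum_{d\ge0}t_d\,\psi_k^d\Bigr)\,,
\end{equation}
whose value at $\bt=(x,0,1,0,0,\dots)$ is $\cH(x,\e)$. Throughout the paper we write
\[
h:=i\e\,,\qquad Z(\bs):=\exp\F(h\bs;\e)\,,\qquad \bs=(s_0,s_1,\dots)\,.
\]
The $(g,n)$ term of $\F(h\bs;\e)$ is $h^{2g-2+n}$ times a polynomial in finitely many~$s_d$.
Hence $Z\in\QQ[\bs][[h]]$, and the argument of $Z$ can be translated freely.
Define polynomials $\phi_d$ and a vector $[w]$ by
\begin{equation}\label{phi}
\phi_0(w):=w\,,\qquad \phi_{d+1}(w):=w^2(1-w)\,\phi_d'(w)\,,\qquad
[w]:=\bigl(\phi_0(w),\phi_1(w),\dots\bigr)\,.
\end{equation}
Thus $\phi_1=w^2-w^3$ and $\phi_2=2w^3-5w^4+3w^5$. In general $\phi_d$ has degree $2d+1$
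and is divisible by $w^{d+1}$.

\begin{prop}\label{fay}
Let $w_1,\dots,w_4$ be indeterminates, and put
\[
P_{ab}:=(w_a-w_b)\,Z\bigl(\bs+[w_a]+[w_b]\bigr)\,.
\]
Then, in $\QQ[\bs,w_1,\dots,w_4][[h]]$,
\begin{equation}\label{three}
P_{12}P_{34}-P_{13}P_{24}+P_{14}P_{23}=0\,.
\end{equation}
\end{prop}

The link between Proposition~\ref{fay} and Theorem~\ref{main} is the observation,
immediate from~\eqref{phi}, that
\begin{equation}\label{key}
[0]=(0,0,0,\dots)\,,\qquad [1]=(1,0,0,\dots)\,.
\end{equation}
So the translation $x\mapsto x+i\e$, which takes $\cH_-$ to $\cH_+$, is one of the
translations occurring in~\eqref{three}. We put one of the four points at~$1$ and expand
in the others at~$0$. The first two non-trivial coefficients give \eqref{first}
and~\eqref{second}.

The proof in~\cite{YZZ} starts from Buryak's theorem~\cite{B1,B2}, which identifies the
Dubrovin--Zhang hierarchy of linear Hodge integrals with the intermediate long wave (ILW)
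hierarchy, and which rests in turn on the polynomiality theorem of~\cite{BPS} and on the
$\lambda_g$ formula. It then uses two flows of that hierarchy, their Hamiltonian and tau
structures, and the structure theorem for Hodge free energies of~\cite{DLYZ}, which fixes
a constant of integration. None of this is needed here, and no constant of integration has
to be determined. Our only geometric inputs are the ELSV formula and the string and
dilaton equations.

The closest earlier work is Kazarian's. Proposition~\ref{fay} is the Fay form of his
theorem that linear Hodge integrals solve the KP hierarchy~\cite{K1}, and the $\phi_d$
encode, up to signs, the change of variables in~\cite{K2}. We do not assume his theorem,
because a direct proof of~\eqref{three} is short. That proof follows the route from Hurwitz
numbers to Hodge integrals taken in~\cite{GJV,KL,K1}. It uses the well-known determinantal
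form of tau-functions in Miwa variables (see e.g.~\cite{Or}), and it is an instance of the
principle of~\cite{ABDKS} that KP integrability does not depend on the point of expansion.
In~\cite{K2} Kazarian restricted the KP equation to $\bt=(0,0,1,0,\dots)$ by means of the
string and dilaton equations, and we borrow this step as well. The recursion he obtained
is shown in~\cite{YZZ} to be a consequence of Theorem~\ref{main}, the converse being left
open there. Finally, Gibbons, Stokes and Veselov~\cite{GSV}, taking \eqref{first} as known,
related it to a delay reduction of the dressing chain. What we add is the use
of~\eqref{key} to read off both equations from~\eqref{three}.

Section~\ref{section2} contains the proof of Proposition~\ref{fay}, and
Section~\ref{section3} that of Theorem~\ref{main}.

\section{The Hodge partition function}\label{section2}

We begin by recalling two classical formulas for Hurwitz numbers. Comparing them will
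express $Z$ as a determinant.

Let $\mu=(\mu_1,\dots,\mu_n)$ be a tuple of positive integers with sum $|\mu|$, and let
$r=2g-2+n+|\mu|$. Consider the connected genus~$g$ coverings of $\mathbb P^1$ having
$n$ labelled poles of orders $\mu_1,\dots,\mu_n$ and simple branching over $r$ fixed finite
points. Let $\Hur_g(\mu)$ be $1/r!$ times their number, each covering being counted with
weight $1/|{\rm Aut}|$.

\begin{thmA}[ELSV formula \cite{ELSV}]
For $g\ge0$ and $n\ge1$,
\[
\Hur_g(\mu)=\prod_{k=1}^n\frac{\mu_k^{\mu_k}}{\mu_k!}\;
\int_{\Mbar_{g,n}}\frac{1-\lambda_1+\dots+(-1)^g\lambda_g}
{(1-\mu_1\psi_1)\cdots(1-\mu_n\psi_n)}\,,
\]
where the integral means $\mu_1^{-2}$ for $(g,n)=(0,1)$ and $(\mu_1+\mu_2)^{-1}$ for
$(g,n)=(0,2)$.
\end{thmA}

For a partition $\nu$, let $S_\nu$ be the Schur polynomial, $\dim\nu$ the dimension of the
corresponding representation of the symmetric group, and
$c(\nu)=\frac12\sum_k\bigl[(\nu_k-k+\frac12)^2-(k-\frac12)^2\bigr]$ the sum of the contents.

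\begin{thmB}[Frobenius formula; see \cite{Ok,KL}]
Let $p_k=X_1^k+\dots+X_N^k$. Then
\begin{equation}\label{frob}
\exp\Biggl(\,\sum_{g\ge0,\,n\ge1}\frac{\beta^{2g-2+n}}{n!}
\sum_{\mu_1,\dots,\mu_n\ge1}\Hur_g(\mu)\,p_{\mu_1}\cdots p_{\mu_n}\Biggr)
=\sum_\nu\frac{\dim\nu}{|\nu|!}\,\frac{e^{\beta c(\nu)}}{\beta^{|\nu|}}\,S_\nu(X)\,.
\end{equation}
\end{thmB}

\noindent (This is the usual statement with each $X_a$ replaced by $X_a/\beta$.)
We take $\beta=-h$ and work with power series in the $X_a$ over the field $K=\QQ((h))$.

Put $\theta=X\frac{d}{dX}$ and
\[
w(X):=1+\sum_{k\ge1}\frac{k^k}{k!}X^k\,.
\]
By Lagrange inversion, the series $y=\sum_{k\ge1}k^{k-1}X^k/k!$ satisfies $y=Xe^y$.
Therefore $w=1+\theta y=1/(1-y)$, which gives
\begin{equation}\label{ode}
\theta w=w^2(w-1)\,.
\end{equation}
In the rest of this section $w_a$ stands for $w(X_a)$, and
$\Delta(z_1,\dots,z_N):=\prod_{a<b}(z_a-z_b)$.

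\begin{lemma}\label{det}
For every $N\ge1$ there is a column vector $f(X)\in K[[X]]^N$ such that
\[
\Delta(w_1,\dots,w_N)\;Z\bigl([w_1]+\dots+[w_N]-N[1]\bigr)
=\det\bigl(f(X_1),\dots,f(X_N)\bigr)\,.
\]
\end{lemma}

\begin{proof}
Let $\tau$ be the common value of the two sides of~\eqref{frob}. We first evaluate the
left side by Theorem~A. Replacing each $\psi_k$ by $-\psi_k$ and each $\lambda_j$ by
$(-1)^j\lambda_j$ multiplies an integral over $\Mbar_{g,n}$ by $(-1)^{3g-3+n}$, and
\[
(-1)^{3g-3+n}(-h)^{2g-2+n}=\e^{2g-2}h^n\,.
\]
So the terms of $\log\tau$ with $2g-2+n>0$ add up to $\F(h\bs;\e)$, where
\[
s_d=\sum_{k\ge1}\frac{k^k}{k!}(-k)^dp_k=\sum_{a=1}^N(-\theta_a)^d(w_a-1)\,.
\]
By \eqref{ode}, \eqref{phi} and~\eqref{key}, this says that
$\bs=[w_1]+\dots+[w_N]-N[1]$.

The $(0,1)$ term of $\log\tau$ is linear in the $p_k$. The $(0,2)$ term is
$\frac12\sum_{a,b}U(X_a,X_b)$, where
\[
U(X_1,X_2)=\sum_{k,l\ge1}\frac{k^k\,l^l}{k!\,l!}\,\frac{X_1^kX_2^l}{k+l}\,.
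\]
Clearly $(\theta_1+\theta_2)U=(w_1-1)(w_2-1)$, while \eqref{ode} gives
\[
(\theta_1+\theta_2)\log\frac{w_1-w_2}{X_1-X_2}
=(w_1-1)(w_2-1)+(w_1^2-1)+(w_2^2-1)\,.
\]
Thus the symmetric series $U-\log\frac{w_1-w_2}{X_1-X_2}$, which vanishes at the origin,
contains no monomial divisible by $X_1X_2$. Collecting all terms that depend on a single
variable, we obtain
\begin{equation}\label{left}
\Delta(X)\,\tau=\Delta(w)\,Z(\bs)\prod_{a=1}^Ne^{\rho(X_a)}
\qquad\text{for some }\rho\in XK[[X]]\,.
\end{equation}

On the right side of~\eqref{frob}, only partitions with at most $N$ parts contribute.
They correspond, by $l_k=\nu_k+N-k$, to the sequences $l_1>\dots>l_N\ge0$, and one has the
standard formulas~\cite[Chapter~I]{M}
\[
\Delta(X)\,S_\nu(X)=\det\bigl(X_a^{l_k}\bigr)_{k,a}\,,\qquad
\frac{\dim\nu}{|\nu|!}=\frac{\Delta(l_1,\dots,l_N)}{l_1!\cdots l_N!}
=\frac{\det\bigl(l_k^{N-j}\bigr)_{j,k}}{l_1!\cdots l_N!}\,.
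\]
Up to additive constants depending only on $N$, the numbers $|\nu|$ and $c(\nu)$ equal
$\sum_kl_k$ and $\frac12\sum_k(l_k-N+\frac12)^2$. Put
$\gamma_l=\beta^{-l}e^{\beta(l-N+1/2)^2/2}/l!$. Then, for some $C\in K$, the
Cauchy--Binet formula gives
\begin{equation}\label{right}
\Delta(X)\,\tau
=C\sum_{l_1>\dots>l_N\ge0}\det\bigl(l_k^{N-j}\gamma_{l_k}\bigr)\det\bigl(X_a^{l_k}\bigr)
=C\det\Bigl(\,\sum_{l\ge0}l^{N-j}\gamma_l\,X_a^l\Bigr)_{j,a}\,.
\end{equation}
Now compare \eqref{left} with~\eqref{right}, and absorb $C$ into the first row and
$e^{-\rho(X_a)}$ into the $a$-th column.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{fay}]
Fix a power of $h$. Its coefficient on the left of~\eqref{three} is a polynomial
$G(w_1,\dots,w_4,s_0,\dots,s_{m-1})$ for some $m\ge1$, and we have to show that $G=0$.
Take variables $X_1,\dots,X_4,Y_1,\dots,Y_m$, and substitute
\begin{equation}\label{subst}
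w_a=w(X_a)\,,\qquad \bs=[v_1]+\dots+[v_m]-(m+2)[1]\,,\quad\text{where }v_k=w(Y_k)\,.
\end{equation}
Lemma~\ref{det} with $N=m+2$ gives
\[
B_{ab}:=\det\bigl(f(X_a),f(X_b),f(Y_1),\dots,f(Y_m)\bigr)
=P_{ab}\;\Delta(v)\prod_{k=1}^m(w_a-v_k)(w_b-v_k)\,.
\]
These determinants have their last $m$ columns in common, so they satisfy the Pl\"ucker
relation
\[
B_{12}B_{34}-B_{13}B_{24}+B_{14}B_{23}=0\,.
\]
Cancelling the non-zero common factor $\Delta(v)^2\prod_{a=1}^4\prod_k(w_a-v_k)$, we see
that $G$ vanishes under the substitution~\eqref{subst}.

It remains to note that the series substituted into $G$ are algebraically independent.
The $w_a$ and $v_k$ are so because $w(X)=1+X+\cdots$. Moreover, the Jacobian of
$s_0,\dots,s_{m-1}$ with respect to $v_1,\dots,v_m$ is $\det\bigl(\phi_d'(v_k)\bigr)$, which
is non-zero because the polynomials $\phi'_d$ have the distinct degrees~$2d$. Hence $G=0$.
\end{proof}

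\section{Equations for the MV free energy}\label{section3}

We now extract two Taylor coefficients from~\eqref{three} and restrict them to the line
$\bt^*=(x,0,1,0,0,\dots)$.

A monomial $t_{d_1}\cdots t_{d_n}$ can occur in genus~$g$ in~\eqref{defF} only if
$\sum_k(d_k-1)\le3g-3$. So $\F$ belongs to the ring
$\CC[t_2,t_3,\dots][[t_0,t_1,\e]][\e^{-1}]$. On this ring the translations
$t_0\mapsto t_0\pm h/2$ and the restriction to $\bt^*$ are well defined, and the
substitution $\bt=h\bs$ is injective. Put
\[
\F_\pm:=\F\bigl(t_0\pm\tfrac h2,t_1,t_2,\dots;\e\bigr)\,,\qquad
\delta:=\F_+-\F_-\,,\qquad \sigma:=\F_++\F_-\,.
\]
A subscript $d$ on $\delta$ or $\sigma$ will mean the derivative with respect to $t_d$.

\begin{lemma}\label{two}
For all $\bt$ we have
\begin{align}
&\delta_1-\delta_0+\frac h2\bigl(\delta_0^2+\sigma_{00}\bigr)=0\,,\label{I}\\
&2(\delta_2-\delta_1)+\frac h2\bigl(\delta_0\delta_1+\sigma_{01}\bigr)
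-\frac{h^2}{12}\bigl(\delta_{000}+3\delta_0\sigma_{00}+\delta_0^3\bigr)=0\,.\label{II}
\end{align}
\end{lemma}

\begin{proof}
Let $Z_\pm(\bs):=Z\bigl(\bs\pm\frac12[1]\bigr)$. By~\eqref{key}, $\log Z_\pm$ is $\F_\pm$
evaluated at $\bt=h\bs$. In~\eqref{three} take $(w_1,w_2,w_3,w_4)=(1,w,z,0)$, with $w,z$
indeterminates, and replace $\bs$ by $\bs-\frac12[1]$. This gives
\begin{multline*}
(1-w)z\,Z_+(\bs+[w])\,Z_-(\bs+[z])-(1-z)w\,Z_+(\bs+[z])\,Z_-(\bs+[w])\\
+(w-z)\,Z_+(\bs)\,Z_-(\bs+[w]+[z])=0\,.
\end{multline*}
Since $[z]=(z,0,0,\dots)+O(z^2)$, the coefficient of $z^1$ is
\begin{equation}\label{dfay}
(1-w)\bigl(Z_+^w\,Z_--Z_+\,Z_-^w\bigr)
=w\bigl(Z_-^w\,\p_{s_0}Z_+-Z_+\,\p_{s_0}Z_-^w\bigr)\,,
\end{equation}
where $Z_\pm^w:=Z_\pm(\bs+[w])$. We expand this with the help of Hirota's notation $D_d$,
defined by
\[
e^{\sum_du_dD_d}\,Z_+\cdot Z_-:=Z_+(\bs+{\bf u})\,Z_-(\bs-{\bf u})\,.
\]
After $\bs$ is replaced by $\bs-\frac12[w]$, equation~\eqref{dfay} reads
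\[
(1-w)\bigl(e^{\xi/2}-e^{-\xi/2}\bigr)\,Z_+\cdot Z_-=wD_0\,e^{-\xi/2}\,Z_+\cdot Z_-\,,
\]
where $\xi=\sum_d\phi_d(w)D_d=wD_0+w^2D_1+w^3(2D_2-D_1)+O(w^4)$. Modulo $w^4$,
\begin{align*}
(1-w)\bigl(e^{\xi/2}-e^{-\xi/2}\bigr)
&\equiv wD_0+w^2(D_1-D_0)+w^3\bigl(2D_2-2D_1+\tfrac1{24}D_0^3\bigr)\,,\\
wD_0\,e^{-\xi/2}
&\equiv wD_0-\tfrac12w^2D_0^2+w^3\bigl(\tfrac18D_0^3-\tfrac12D_0D_1\bigr)\,.
\end{align*}
Comparing the coefficients of $w^2$ and $w^3$, we find that $Z_+\cdot Z_-$ is annihilated by
\[
D_1-D_0+\tfrac12D_0^2\qquad\text{and}\qquad
2(D_2-D_1)+\tfrac12D_0D_1-\tfrac1{12}D_0^3\,.
\]
As $\p_{s_d}=h\,\p_{t_d}$, the operators $D_d$, $D_0D_d$ and $D_0^3$ send $Z_+\cdot Z_-$ to
the product $Z_+Z_-$ times
\[
h\,\delta_d\,,\qquad h^2(\delta_0\delta_d+\sigma_{0d})\,,\qquad
h^3(\delta_{000}+3\delta_0\sigma_{00}+\delta_0^3)\,,
\]
respectively. Dividing by $hZ_+Z_-$ yields \eqref{I} and~\eqref{II}.
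\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For dimension reasons, a term of $\F(\bt^*;\e)$ of genus $g$ that contains $\lambda_j$ and
$x^n$ has exactly $3g-3+n-j$ factors $\psi_k^2$. Hence $\F(\bt^*;\e)=\cH(x,\e)$
by~\eqref{agn}. The classes $\lambda_j$ are compatible with pull-back under forgetting a
point, so $\F$ satisfies the usual string and dilaton equations (see e.g.~\cite{B2}):
\[
\frac{\p\F}{\p t_0}=\sum_{d\ge0}t_{d+1}\frac{\p\F}{\p t_d}+\frac{t_0^2}{2\e^2}+\frac1{24}\,,
\qquad
\frac{\p\F}{\p t_1}=\sum_{d\ge0}t_d\frac{\p\F}{\p t_d}+\e\frac{\p\F}{\p\e}+\frac1{24}\,.
\]
From now on everything is restricted to $\bt^*$, so that $\delta=\cH_+-\cH_-$ and
$\sigma=\cH_++\cH_-$. Write a prime for $\p_x$, and put $E=\e\p_\e+x\p_x$. Since
$\e^2=-h^2$, the two equations above become
\[
\frac{\p\F}{\p t_1}=\cH'+\frac{x^2}{2h^2}-\frac1{24}\,,\qquad
\frac{\p\F}{\p t_2}-\frac{\p\F}{\p t_1}=-E\cH-\frac1{24}\,.
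\]
The substitutions $x\mapsto x\pm h/2$ are linear in $(x,\e)$ and therefore commute
with~$E$. It follows that
\begin{equation}\label{elim}
\delta_1=\delta'+\frac xh\,,\qquad \sigma_{01}=\sigma''+\frac{2x}{h^2}\,,\qquad
\delta_2-\delta_1=-E\delta\,.
\end{equation}
Inserting \eqref{elim} into~\eqref{I}, we get
\begin{equation}\label{firsth}
(\delta')^2+\sigma''=-\frac{2x}{h^2}\,,
\end{equation}
which is~\eqref{first}. Next, \eqref{elim} and~\eqref{firsth} give
\[
\delta_0\delta_1+\sigma_{01}=\frac xh\,\delta'\,,\qquad
\delta_{000}+3\delta_0\sigma_{00}+\delta_0^3=\delta'''-2(\delta')^3-\frac{6x}{h^2}\,\delta'\,,
\]
so that \eqref{II} becomes
\[
-2E\delta+x\delta'-\frac{h^2}{12}\,\delta'''+\frac{h^2}6\,(\delta')^3=0\,.
\]
Dividing by $-2$ and putting $h^2=-\e^2$, we obtain~\eqref{second}.
\end{proof}

\begin{remark}
The ILW equation, from which the proof in~\cite{YZZ} starts, is here a by-product.
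Write $\p=\p_{t_0}$ and $\tilde u=-h\delta_0$. Since
$\sigma_{00}=\p\coth(h\p/2)\,\delta_0$, applying $-h\p$ to~\eqref{I} gives
\[
\frac{\p\tilde u}{\p t_1}
=\tilde u\,\p\tilde u+\Bigl(1-\frac{h\p}2\coth\frac{h\p}2\Bigr)\p\tilde u\,.
\]
This is the first flow in Buryak's theorem~\cite{B1}.
\end{remark}

\end{document}
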